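\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}

\begin{document}
\title[Syzygies on spheres and hyperbolic spaces]
{Syzygies and Coplanar Instants for Orbits with Zero Angular Momentum
on Spheres and Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational problem of $d+1$ bodies with zero angular momentum is
studied on the sphere $\mathbb{S}^d$ and in the hyperbolic space
$\mathbb{H}^d$, for all $d\ge2$ and all positive masses. An instant is called
degenerate if the bodies lie on one totally geodesic hypersurface. For $d=2$
this is a syzygy.

On $\mathbb{S}^d$, every orbit defined for all time has a degenerate instant.
An orbit defined for all positive time has infinitely many, unless all the
bodies converge to one fixed great hypersphere. This exception does occur.

In $\mathbb{H}^d$, an orbit with bounded mutual distances, or with negative
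energy, degenerates in every time interval of an explicit length. Without
these hypotheses, an orbit defined for all time must still have a syzygy if
$d=2$, but it need not degenerate if $d\ge3$. These results extend Montgomery's
oscillation theorems from Euclidean space to the spaces of constant curvature.
\end{abstract}

\section{Introduction and summary}

Montgomery~\cite{mont1} discovered that a bounded planar three-body orbit with
zero angular momentum and without triple collision becomes collinear infinitely
often. Such an event is called a syzygy. Fujiwara, Fukuda, Kameyama, Ozaki and
Yamada~\cite{ffkoy} gave another proof, by comparing the scaled oriented area
with a harmonic oscillator. Montgomery later treated unbounded orbits of
negative energy~\cite{mont2}. He also showed that a bounded orbit of $d+1$
bodies in $\mathbb{R}^d$ with zero angular momentum lies in a hyperplane
infinitely often~\cite{mont3}. More recently, Tsygvintsev~\cite{tsyg} and Link,
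Osburg, Scholz and Quaschner~\cite{link} studied planar syzygies by means of a
matrix Riccati equation.

All these works concern flat space. Newton's law has a classical extension to
spheres and hyperbolic spaces~\cite{dps}, and motions which are collinear at
all times have been studied there~\cite{bbjp}. Does zero angular momentum force
syzygies in these spaces too? Does it force coplanar instants in higher
dimension? We know of no earlier answer to either question.

The flat proofs do not carry over. They start by removing the centre of mass,
and the curved problem has no such integral~\cite{diacu}. More seriously, the
restoring force loses its sign. On the sphere the wrong sign comes from pairs
more than $\pi/2$ apart. In hyperbolic space it comes from the kinetic energy,
because geodesics diverge. We answer both questions in this paper, for every
dimension and arbitrary masses.

To state the results, let $d\ge2$, $n=d+1$ and $\kappa=\pm1$, and give
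$\mathbb{R}^{d+1}$ the form
\[
\langle x,y\rangle=\kappa x_0y_0+x_1y_1+\cdots+x_dy_d .
\]
The set $\langle x,x\rangle=\kappa$ is $\mathbb{S}^d$ for $\kappa=1$. Its sheet
$x_0>0$ is $\mathbb{H}^d$ for $\kappa=-1$. Consider $n$ bodies with masses
$m_i>0$, positions $q_i$, speeds $v_i$ and mutual distances $r_{ij}$. The
equation of motion~\cite{dps} is
\begin{equation}
\label{eqMotion}
\ddot q_i=-\kappa v_i^2q_i+\sum_{j\ne i}a_{ij}(q_j-c_{ij}q_i),
\end{equation}
where $c_{ij}=\kappa\langle q_i,q_j\rangle$ and
\begin{equation}
(c_{ij},a_{ij})=\cases{
(\cos r_{ij},\ m_j/\sin^3r_{ij})&on $\mathbb{S}^d$\\
(\cosh r_{ij},\ m_j/\sinh^3r_{ij})&in $\mathbb{H}^d$.}
\end{equation}
An orbit is a solution on an interval, with no collision and, on the sphere, no
antipodal pair. It conserves the angular momentum
\begin{equation}
L=\sum_i m_i\,q_i\wedge\dot q_i\in\Lambda^2\mathbb{R}^{d+1},
\end{equation}
which is the momentum of the whole isometry group. It also conserves the energy
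$h=K-U$, where $K=\frac12\sum_i m_iv_i^2$ and
\begin{equation}
U=\cases{
\sum_{i<j}m_im_j\cot r_{ij}&on $\mathbb{S}^d$\\
\sum_{i<j}m_im_j(\coth r_{ij}-1)&in $\mathbb{H}^d$.}
\end{equation}
We call an instant ``degenerate'' if $\det(q_1,\ldots,q_n)=0$, that is, if the
bodies lie on a totally geodesic hypersurface. An orbit is ``non-degenerate on
$J$'' if it is defined on the interval $J$ and has no degenerate instant there.
We write $M$, $m_{\min}$ and $m_{\max}$ for the total, the smallest and the
largest mass.

On the sphere we need no hypothesis except $L=0$. No orbit is non-degenerate on
$\mathbb{R}$. If an orbit is non-degenerate on $[t_0,\infty)$, then there is a
linear form $\ell$ such that
\begin{equation}
\label{eqAsymptotic}
\ell(q_i(t))>0\quad(t\ge t_0),\qquad
\lim_{t\to\infty}\ell(q_i(t))=0
\qquad\mbox{for all }i .
\end{equation}
Thus the only way to stop oscillating is to converge to a great hypersphere
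from one side. Such orbits exist, so the flat theorem fails literally on the
sphere, and \eref{eqAsymptotic} is the correction that it needs.

In hyperbolic space the flat theorem holds as it stands. Suppose that $L=0$ and
that all $r_{ij}\le R$. Put
\begin{equation}
\label{eqLambda}
\lambda=\sqrt{\frac{(M-m_{\max})\,e^{-R}}{\sinh^3R}},\qquad
v_*=\sqrt{\frac{4|h|+M\lambda^2}{m_{\min}}}.
\end{equation}
Then every time interval longer than
\begin{equation}
\label{eqGap}
T_*=\frac1\lambda\left[3\pi+2\log\left(1+\frac{4v_*\cosh^2R}{\lambda}\right)\right]
\end{equation}
contains a degenerate instant. Only the mutual distances are assumed to be
bounded, not the positions. If $h<0$, the length $(\pi/2)\sqrt{M/|h|}$ works
with no bound on the distances. For arbitrary orbits with $L=0$ the answer
depends on the dimension: an orbit which is non-degenerate on $\mathbb{R}$
exists in $\mathbb{H}^d$, for suitable masses, exactly when $d\ge3$.

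Section~\ref{secMatrix} contains the tools. As in \cite{tsyg,link}, we express
the velocities in terms of the positions, and $L=0$ makes the coefficient matrix
symmetric. The new point is that the diagonal of this matrix turns
\eref{eqMotion} into a system which preserves positivity, while its
off-diagonal part supplies positive data for that system at every instant.
Section~\ref{secSphere} treats the sphere. Section~\ref{secHyperbolic} treats
negative energy and the three-body problem in hyperbolic space, and
section~\ref{secBounded} proves the bound \eref{eqGap}. Orbits without
degenerate instants are constructed in section~\ref{secExamples}. Some
consequences and remaining questions are collected in section~\ref{secFinal}.

\section{Symmetric matrix, positivity and the alternative}
\label{secMatrix}

Throughout this section an orbit with $L=0$ is non-degenerate on $J$. The
vectors $q_1,\ldots,q_n$ are then a basis of $\mathbb{R}^{d+1}$, so smooth
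functions $s_{ij}$ on $J$ are defined by
\begin{equation}
\label{eqDefS}
m_i\dot q_i=\sum_j s_{ij}q_j .
\end{equation}
We put
\begin{equation}
\rho_i=\frac{s_{ii}}{m_i},\qquad
\sigma_i=\sum_{j\ne i}\frac{s_{ij}^2}{m_im_j},\qquad
V_i=-\kappa v_i^2-\sum_{j\ne i}a_{ij}c_{ij}.
\end{equation}
The equation of motion becomes $\ddot q_i=V_iq_i+\sum_{j\ne i}a_{ij}q_j$.

\begin{theorem}[Symmetric Matrix]
\label{thmMatrix}
We have $s_{ij}=s_{ji}$, and
\begin{eqnarray}
m_i\rho_i=-\sum_{j\ne i}s_{ij}c_{ij},\label{eqTangent}\\
\dot\rho_i+\rho_i^2+\sigma_i=V_i.\label{eqRiccati}
\end{eqnarray}
\end{theorem}
\textbf{Proof:}
By \eref{eqDefS}, $L=\sum_{i<j}(s_{ij}-s_{ji})\,q_i\wedge q_j$. The bivectors
$q_i\wedge q_j$ with $i<j$ are independent, so the matrix is symmetric. The
equation \eref{eqTangent} is $\langle q_i,\dot q_i\rangle=0$. Differentiating
\eref{eqDefS} gives
\[
m_i\ddot q_i=\sum_j\Bigl(\dot s_{ij}+\sum_k\frac{s_{ik}s_{kj}}{m_k}\Bigr)q_j .
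\]
The coefficient of $q_i$ must be $m_iV_i$. By the symmetry, this is
\eref{eqRiccati}.

\medskip
For a linear form $\ell$ on $\mathbb{R}^{d+1}$, constant in time, define
\begin{equation}
\label{eqDefBP}
b_i=\ell(q_i),\qquad
p_i=\dot b_i-\rho_ib_i=\frac1{m_i}\sum_{j\ne i}s_{ij}b_j,\qquad
Z_i=b_ip_i .
\end{equation}
The vector $b=(b_i)$ can be prescribed at any one instant, and it determines
$\ell$. From $\ddot b_i=V_ib_i+\sum_{j\ne i}a_{ij}b_j$ and \eref{eqRiccati} we
obtain
\begin{equation}
\label{eqSystem}
\dot b_i=\rho_ib_i+p_i,\qquad
\dot p_i=-\rho_ip_i+\sigma_ib_i+\sum_{j\ne i}a_{ij}b_j,
\end{equation}
and hence
\begin{equation}
\label{eqZ}
\dot Z_i=p_i^2+\sigma_ib_i^2+b_i\sum_{j\ne i}a_{ij}b_j .
\end{equation}
The coefficient $V_i$, which has no definite sign, has disappeared from both
equations. Note also that reversing time changes the signs of $s_{ij}$,
$\rho_i$, $p_i$ and $Z_i$, and keeps $b_i$ and the condition $L=0$. Inequalities
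between vectors are meant componentwise.

\begin{theorem}[Positivity]
\label{thmPositive}
Let $\ell\ne0$ and $t_0\in J$. If $b\ge0$ and $p\ge0$ at $t_0$, then $b>0$ and
$p>0$ at all later times in $J$. If $b\ge0$ and $p\le0$ at $t_0$, then $b>0$ and
$p<0$ at all earlier times in $J$.
\end{theorem}
\textbf{Proof:}
The linear system \eref{eqSystem} has non-negative off-diagonal coefficients.
Such a system preserves the non-negative orthant forward in time~\cite{smith}.
Since $\ell\ne0$, some $b_k(t_0)$ is positive, and it stays positive because
$\dot b_k\ge\rho_kb_k$. For $i\ne k$ we have
$\dot p_i\ge-\rho_ip_i+a_{ik}b_k$, so $p_i>0$ for $t>t_0$. The first equation in
\eref{eqSystem} then gives $b_i>0$ for $t>t_0$, and the second gives $p_k>0$.
The other statement follows by reversing time.

\begin{theorem}[Alternative]
\label{thmAlternative}
At each instant of $J$ there is a form $\ell\ne0$ with $b\ge0$ and with either
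$p\ge0$ or $p<0$.
\end{theorem}
\textbf{Proof:}
This is Ville's theorem of the alternative~\cite{ville} applied to a symmetric
matrix. We recall the argument. Let $S_0$ be the matrix $(s_{ij})$ with its
diagonal replaced by zero, so that $m_ip_i=(S_0b)_i$. Let $\Delta$ be the
simplex $\{x\ge0,\ \sum_ix_i=1\}$. If $S_0\Delta$ meets the non-negative orthant,
we have the first case. Otherwise these two convex sets can be separated, and
there is $y\ge0$ with $y\cdot S_0x<0$ for all $x\in\Delta$. Since $S_0$ is
symmetric, $S_0y<0$. Taking $b=y$ gives the second case.

\medskip
We shall also use the comparison with a harmonic oscillator, which was applied
to the flat problem in \cite{ffkoy,mont3}, in its Riccati form. Let $\omega>0$,
and let $y$ be a Lipschitz function on a compact interval with
\begin{equation}
\label{eqSturm}
\dot y+y^2\le-\omega^2
\end{equation}
almost everywhere. Then $\arctan(y/\omega)$ decreases at a rate of at least
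$\omega$. Therefore the interval is shorter than $\pi/\omega$. It is shorter
than $\pi/(2\omega)$ if $y\le0$ at its left end.

\section{Infinitely many degenerate instants or convergence on the sphere}
\label{secSphere}

Here we normalise each form $\ell\ne0$ to have Euclidean norm one, so that
$|b_i|\le1$.

\begin{theorem}[Sphere]
\label{thmSphere}
Consider an orbit of $d+1$ bodies on $\mathbb{S}^d$ with $L=0$.
\begin{enumerate}
\item It is not non-degenerate on $\mathbb{R}$.
\item If it is non-degenerate on $[t_0,\infty)$, then \eref{eqAsymptotic} holds
for some form $\ell$.
\item If all $r_{ij}\le R<\pi/2$ on a closed interval of length $\pi/\omega$,
where $\omega^2=(M-m_{\min})\cos R/\sin^3R$, then this interval contains a
degenerate instant.
\end{enumerate}
\end{theorem}
\textbf{Proof:}
Suppose that the orbit is non-degenerate on $[T,\infty)$. We claim that no form
$\ell\ne0$ has $b\ge0$ and $p\ge0$ at the time $T$. For such a form,
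theorem~\ref{thmPositive} would give $b>0$ and $Z_1>0$ for all $t>T$. By
\eref{eqZ},
\[
\dot Z_1\ge p_1^2=\frac{Z_1^2}{b_1^2}\ge Z_1^2 .
\]
Then $Z_1$ would become infinite in finite time, although it is continuous on
$[T,\infty)$. This proves the claim.

If the orbit were non-degenerate on $\mathbb{R}$, the claim and its time
reversal would exclude both cases of theorem~\ref{thmAlternative}. This proves
(i).

For (ii), let $T\ge t_0$. By the claim and theorem~\ref{thmAlternative}, there is
a unit form $\ell_T$ with $b\ge0$ and $p<0$ at the time $T$. By
theorem~\ref{thmPositive} these inequalities hold on $[t_0,T]$. Let $\ell$ be a
limit point of $\ell_T$ as $T\to\infty$. It is a unit form with $b\ge0$ and
$p\le0$ on $[t_0,\infty)$. Applying theorem~\ref{thmPositive} again, from
arbitrarily late times, we find $b>0$ and $p<0$ on $[t_0,\infty)$.

It remains to show that $b_k\to0$ for each $k$. Since $Z_k<0$, integration of
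\eref{eqZ} gives
\[
\int_{t_0}^\infty(p_k^2+\sigma_kb_k^2)\,dt\le|Z_k(t_0)| .
\]
By \eref{eqTangent}, $|c_{kj}|\le1$ and the Cauchy--Schwarz inequality,
$\rho_k^2\le(M/m_k)\,\sigma_k$. Hence $\dot b_k=\rho_kb_k+p_k$ is square
integrable.

Next choose $j\ne k$. We have $a_{jk}\ge m_k$, and
$x+y\ge(xy^2)^{1/3}$ for $x,y\ge0$. So \eref{eqZ} gives
\[
-\frac{d}{dt}|Z_j|\ge p_j^2+m_kb_jb_k\ge(m_kb_k|Z_j|)^{2/3}.
\]
Dividing by $|Z_j|^{2/3}$ and integrating, we obtain
\begin{equation}
\int_{t_0}^\infty(m_kb_k)^{2/3}\,dt\le3|Z_j(t_0)|^{1/3}.
\end{equation}
Since $0<b_k\le1$, the function $b_k$ is square integrable. Thus $b_k^2$ and its
derivative are both integrable, and $b_k\to0$.

For (iii), let $i$ be a lightest body. Then $V_i\le-\omega^2$. If the orbit were
non-degenerate on the interval, $y=\rho_i$ would satisfy \eref{eqSturm} there by
\eref{eqRiccati}, and the interval would be shorter than $\pi/\omega$.

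\medskip
\textbf{Remark}
The condition \eref{eqAsymptotic} implies $\det(q_1,\ldots,q_n)\to0$. Therefore
every orbit with $L=0$ which is periodic up to an isometry has infinitely many
degenerate instants. Notice also that the proof of (ii) does not require the
orbit to keep away from collisions or from antipodal pairs as $t\to\infty$.

\section{Negative energy and three bodies in hyperbolic space}
\label{secHyperbolic}

In this section and the next, $\kappa=-1$ and
$V_i=v_i^2-\sum_{j\ne i}a_{ij}\cosh r_{ij}$. We first average \eref{eqRiccati}
over the bodies.

\begin{theorem}[Energy]
\label{thmEnergy}
Consider an orbit of $d+1$ bodies in $\mathbb{H}^d$ with $L=0$. If it is
non-degenerate on a closed interval of length $\pi/\omega$, then at some instant
of this interval
\begin{equation}
\label{eqKinetic}
K<2h+\frac12M\omega^2 .
\end{equation}
In particular, if $h<0$, every closed interval of length $(\pi/2)\sqrt{M/|h|}$ in
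the domain of the orbit contains a degenerate instant.
\end{theorem}
\textbf{Proof:}
For $x=\coth r>1$ we have
\[
\frac{\cosh r}{\sinh^3r}=x(x+1)(x-1)\ge2(x-1).
\]
Hence $\sum_im_iV_i\le2K-4U=4h-2K$. Put $y=M^{-1}\sum_im_i\rho_i$. By the
Cauchy--Schwarz inequality and \eref{eqRiccati},
\[
\dot y+y^2\le\frac1M\sum_im_i(\dot\rho_i+\rho_i^2)\le\frac{4h-2K}{M}.
\]
If \eref{eqKinetic} failed throughout the interval, $y$ would satisfy
\eref{eqSturm} on an interval of length $\pi/\omega$, which is impossible. For
$h<0$ take $\omega^2=4|h|/M$. Then \eref{eqKinetic} reads $K<0$, and so the orbit
cannot be non-degenerate on the interval.

\medskip
For general energy we have to deal with the term $+v_i^2$ in $V_i$. The next
theorem does so for a single body.

\begin{theorem}[Speed Bound]
\label{thmSpeed}
Consider an orbit of $d+1$ bodies in $\mathbb{H}^d$ with $L=0$. Suppose that
$\rho_i+v_i\le0$ for some $i$ at a non-degenerate instant $t_0$. Then the orbit
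is not non-degenerate on $[t_0,\infty)$. Moreover, it cannot be non-degenerate
on $[t_0,t_0+\pi/(2\lambda)]$ with all $r_{jk}\le R$ there, where $\lambda$ is
given by \eref{eqLambda}.
\end{theorem}
\textbf{Proof:}
The vector $q_j-c_{ij}q_i$ is tangent at $q_i$ and has length $\sinh r_{ij}$.
Thus $v_i$ is locally Lipschitz, and
$\dot v_i\le\sum_{j\ne i}a_{ij}\sinh r_{ij}$ almost everywhere. Put
$y=\rho_i+v_i$. As long as the orbit is non-degenerate, \eref{eqRiccati} gives
\begin{equation}
\label{eqSpeed}
\dot y\le v_i^2-\rho_i^2-\sum_{j\ne i}a_{ij}e^{-r_{ij}}
=2v_iy-y^2-\sum_{j\ne i}a_{ij}e^{-r_{ij}} .
\end{equation}
Since $y(t_0)\le0$ and $\dot y\le2v_iy$, Gronwall's inequality shows that $y\le0$
afterwards. Therefore
\[
\dot y+y^2\le-\sum_{j\ne i}a_{ij}e^{-r_{ij}}<0 .
\]
So $y$ is negative for $t>t_0$, and it cannot stay finite on $[t_0,\infty)$.

The function $e^{-r}/\sinh^3r$ is decreasing. Hence, if all distances are at most
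$R$,
\begin{equation}
\label{eqLower}
\sum_{j\ne i}a_{ij}e^{-r_{ij}}\ge\lambda^2 .
\end{equation}
Then $y$ satisfies \eref{eqSturm} with $\omega=\lambda$, and $y(t_0)\le0$. This
proves the second statement.

\begin{theorem}[Three Bodies]
\label{thmThree}
Every three-body orbit in $\mathbb{H}^2$ with $L=0$ which is defined on
$\mathbb{R}$ has a syzygy. If a three-body orbit in $\mathbb{H}^2$ with $L=0$ has
all $r_{ij}\le R$ on a closed interval of length $\pi/\lambda$, then it has a
syzygy in this interval.
\end{theorem}
\textbf{Proof:}
Let $t_0$ be any instant in the first case, and the midpoint of the interval in
the second. We may assume that $t_0$ is not a syzygy. Among $s_{12}$, $s_{13}$,
$s_{23}$ at $t_0$, two are non-negative or two are non-positive, and these two
have an index $i$ in common. Reversing time if necessary, we have $s_{ij}\ge0$
for both $j\ne i$. By \eref{eqDefS} and \eref{eqTangent},
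\[
m_i\dot q_i=\sum_{j\ne i}s_{ij}(q_j-c_{ij}q_i).
\]
Consequently
\[
m_iv_i\le\sum_{j\ne i}s_{ij}\sinh r_{ij}\le\sum_{j\ne i}s_{ij}\cosh r_{ij}
=-m_i\rho_i .
\]
Both statements now follow from theorem~\ref{thmSpeed}.

\section{Infinitely many degenerate instants for bounded orbits in $\mathbb{H}^d$}
\label{secBounded}

For $d\ge3$ the matrix $(s_{ij})$ need not have a row whose off-diagonal entries
are of one sign. The argument of section~\ref{secSphere} is not available
either, because $b_i$ may be unbounded. We use instead two linear forms, one
adapted to the future of the orbit and one to its past.

\begin{theorem}[Bounded Orbits]
\label{thmBounded}
Let an orbit of $d+1$ bodies in $\mathbb{H}^d$ have $L=0$, and let all
$r_{ij}\le R$ on a closed interval longer than the number $T_*$ in \eref{eqGap}.
Then this interval contains a degenerate instant. In particular, an orbit with
$L=0$ and bounded mutual distances which is defined on a half-line has
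infinitely many degenerate instants.
\end{theorem}
\textbf{Proof:}
Write the interval as $[-T,T]$, so that
\begin{equation}
\label{eqLong}
\lambda T>\frac{3\pi}2+\log\left(1+\frac{4v_*\cosh^2R}{\lambda}\right).
\end{equation}
Suppose that the orbit is non-degenerate on it. We reach a contradiction in
three steps.

The first step: Choose a good late instant. Apply theorem~\ref{thmEnergy} with
$\omega=\lambda$ to the interval $[T-3\pi/(2\lambda),\,T-\pi/(2\lambda)]$. It gives
an instant $t_+>0$ in this interval at which $2K<4h+M\lambda^2$. Thus $v_i\le v_*$
at $t_+$ for all $i$. Since the orbit is non-degenerate on
$[t_+,t_++\pi/(2\lambda)]$, theorem~\ref{thmSpeed} shows that
\begin{equation}
\label{eqGood}
-\rho_i(t_+)<v_i(t_+)\le v_*\qquad\mbox{for all }i .
\end{equation}

The second step: Find a form with $b>0$ and $p<0$ at $t=0$. Take
$\ell^+(x)=-\langle q_1(t_+),x\rangle$. Then $b_i(t)$ is the hyperbolic cosine
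of the distance from $q_i(t)$ to the fixed point $q_1(t_+)$. It follows that
\[
b_i\ge1,\qquad |\dot b_i|\le v_ib_i,\qquad b_j\ge e^{-r_{ij}}b_i,
\qquad b_i(t_+)\le\cosh R .
\]
These inequalities and \eref{eqGood} give the upper bound
\begin{equation}
\label{eqUpper}
Z_i(t_+)=b_i(\dot b_i-\rho_ib_i)\big|_{t=t_+}\le2v_*\cosh^2R .
\end{equation}
On the other hand, \eref{eqZ} and \eref{eqLower} give
$\dot Z_i\ge p_i^2+\lambda^2b_i^2$. The right-hand side is at least $\lambda^2$,
and it is at least $2\lambda Z_i$. Taking the mean of these two bounds,
\[
\dot Z_i\ge\lambda Z_i+\frac{\lambda^2}2 .
\]
If $Z_i(0)\ge0$, this implies $Z_i(t_+)\ge\frac\lambda2(e^{\lambda t_+}-1)$. Since
$\lambda t_+\ge\lambda T-3\pi/2$, the inequality \eref{eqLong} then gives
$Z_i(t_+)>2v_*\cosh^2R$, contrary to \eref{eqUpper}. Hence $Z_i(0)<0$ for every
$i$. Writing $b^+$ and $p^+$ for the vectors of $\ell^+$ at $t=0$, we have
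\[
b^+>0,\qquad p^+<0 .
\]

The last step: Compare the future with the past. The same construction for the
time-reversed orbit gives a form $\ell^-$ whose vectors at $t=0$, for the
original orbit, satisfy
\[
b^->0,\qquad p^->0 .
\]
By \eref{eqDefBP} and the symmetry of $(s_{ij})$,
\begin{equation}
\sum_im_ib_i^-p_i^+=\sum_{i\ne j}s_{ij}b_i^-b_j^+=\sum_im_ib_i^+p_i^- .
\end{equation}
The left-hand side is negative and the right-hand side is positive. This
contradiction proves the theorem.

\section{Orbits without degenerate instants}
\label{secExamples}

Two examples show that the exception in theorem~\ref{thmSphere} and the
restriction to $d=2$ in theorem~\ref{thmThree} are necessary. In both, all the
masses are equal to $m$, and $e_0$ is the unit vector of the coordinate $x_0$.

\begin{theorem}[Asymptotic Orbit]
For every $d\ge2$ there is an orbit of $d+1$ equal masses on $\mathbb{S}^d$ with
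$L=0$ which is non-degenerate on $[0,\infty)$, and which stays a positive
distance away from collisions and antipodal pairs on this half-line.
\end{theorem}
\textbf{Proof:}
Let $u_1,\ldots,u_n$ be the unit vertices of a regular simplex centred at the
origin of $e_0^\perp$, and put
\[
q_i=e_0\cos\theta+u_i\sin\theta .
\]
By symmetry this form is preserved by the motion, and
$L=m\dot\theta\sum_ie_0\wedge u_i=0$. The configuration is non-degenerate for
$0<\theta<\pi/2$. All the mutual distances are equal to $r$, where
$\cos r=1-(1+1/d)\sin^2\theta$. On $(0,\pi/2]$ the distance $r$ increases to
$\arccos(-1/d)<\pi$. So $U(\theta)$ is smooth and strictly decreasing there, with
$U'(\pi/2)=0$.

Take $0<\theta(0)<\pi/2$, $\dot\theta(0)>0$ and $h=-U(\pi/2)$. Then
\[
\frac{nm}2\,\dot\theta^2=U(\theta)-U(\pi/2)=O\bigl((\pi/2-\theta)^2\bigr).
\]
Therefore $\theta$ increases towards $\pi/2$ and does not reach it in finite time.

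\begin{theorem}[Escaping Orbit]
For every $d\ge3$ there is an orbit of $d+1$ equal masses in $\mathbb{H}^d$ with
$L=0$ which is non-degenerate on $\mathbb{R}$.
\end{theorem}
\textbf{Proof:}
Let $\nu=\lfloor n/2\rfloor\ge2$, and label the bodies by $j$ modulo $n$. Split
$e_0^\perp$ orthogonally into one plane for each $1\le k<n/2$ and, if $n$ is even,
one line for $k=n/2$. Let $u_k(j)$ be the vector
$(\cos(2\pi jk/n),\sin(2\pi jk/n))$ of the $k$th plane, or the vector $(-1)^j$ of
the line. Consider the configurations
\begin{equation}
\label{eqAnsatz}
q_j=\xi_0e_0+\sum_{k=1}^\nu\xi_ku_k(j),\qquad
\xi_0=\Bigl(1+\sum_{k=1}^\nu\xi_k^2\Bigr)^{1/2}.
\end{equation}
The real Fourier matrix is invertible, so such a configuration is non-degenerate
when all $\xi_k\ne0$. By the orthogonality of the Fourier modes, every path of
this form has $L=0$.

All the bodies have the same speed $v$. The quantities $c_j=c_{i,i+j}$ and
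$a_j=a_{i,i+j}$ do not depend on $i$, are even in $j$, and satisfy
\[
c_j=1+\sum_{k=1}^\nu\xi_k^2\Bigl(1-\cos\frac{2\pi jk}n\Bigr),\qquad
a_j=\frac{m}{(c_j^2-1)^{3/2}} .
\]
Hence \eref{eqMotion} preserves the form \eref{eqAnsatz}, and reduces to
\begin{equation}
\label{eqReduced}
\ddot\xi_k=\Bigl[v^2-\sum_{j=1}^{n-1}a_j\Bigl(c_j-\cos\frac{2\pi jk}n\Bigr)\Bigr]\xi_k .
\end{equation}

At $t=0$ take $\xi_k=1$ for $1\le k\le\nu$, take
$\dot\xi_1=-\dot\xi_2=v_0/\sqrt2$, and let the other $\dot\xi_k$ vanish. Then
$\dot\xi_0(0)=0$ and $v(0)=v_0$. Consider the maximal interval about $0$ on which
the orbit exists and all $\xi_k>1/2$. On this interval
$c_j\ge1+\frac14(1-\cos(2\pi/n))$ for $1\le j\le n-1$. So $U$ and the sum in
\eref{eqReduced} are bounded by constants which depend only on $n$ and $m$. By
conservation of energy, $v$ is bounded, and the bracket in \eref{eqReduced} is at
least $v_0^2-C$, where $C$ does not depend on $v_0$.

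Choose $v_0$ so large that $\mu=\sqrt{v_0^2-C}$ satisfies $v_0/\sqrt2\le4\mu/5$.
Since $\ddot\xi_k\ge\mu^2\xi_k$, variation of constants gives
\[
\xi_k(t)\ge\cosh\mu t-\frac45\sinh\mu|t|\ge\frac35 .
\]
Thus no $\xi_k$ approaches $1/2$. The speeds are bounded and the distances are
bounded below, so the orbit cannot end in finite time. The interval is therefore
$\mathbb{R}$, and the orbit is non-degenerate on it.

\section{Final remarks}
\label{secFinal}

The first remark concerns orbits released from rest. In the flat three-body
problem their first syzygy defines the syzygy map of Moeckel, Montgomery and
Venturelli~\cite{mmv}. An orbit of $d+1$ bodies released from rest has $L=0$, and
at a non-degenerate starting point all $s_{ij}$ vanish. The claim in the proof of
theorem~\ref{thmSphere} applies on $\mathbb{S}^d$, and theorem~\ref{thmSpeed}
applies in $\mathbb{H}^d$. So in both spaces the orbit reaches a degenerate
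instant or a singularity in finite time. This is the starting point needed for a
syzygy map in curved space.

The second remark concerns the force law. Theorem~\ref{thmSphere}(i) and the
first statement of theorem~\ref{thmThree} use only that the $a_{ij}$ are
continuous and positive, with $m_ia_{ij}=m_ja_{ji}$. They therefore hold for all
attractive pair forces. The Newtonian law and the energy enter
theorem~\ref{thmBounded} through theorem~\ref{thmEnergy}, which supplies an instant
with bounded speeds. We do not know whether, for $d\ge3$, the length $T_*$ can be
chosen independently of the energy, as it can for $d=2$ by
theorem~\ref{thmThree}.

The third remark concerns the number of bodies. On the sphere it cannot be
increased. Indeed, $d+2$ equal masses at rest at the vertices of an inscribed
regular simplex form an orbit with $L=0$, and no $d+1$ of them lie on a great
hypersphere. This example has no analogue in $\mathbb{H}^d$. Whether some $d+1$
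bodies of a larger bounded system with $L=0$ must degenerate there is a question
which our method leaves open, since it needs the positions to form a basis.

\section*{References}
\begin{thebibliography}{99}

\bibitem{mont1}
Montgomery R 2002 Infinitely many syzygies
{\it Arch. Ration. Mech. Anal.} {\bf 164} 311--340

\bibitem{ffkoy}
Fujiwara T, Fukuda H, Kameyama A, Ozaki H and Yamada M 2004
Synchronised similar triangles for three-body orbit with zero angular momentum
{\it Preprint} arXiv:math-ph/0404056

\bibitem{mont2}
Montgomery R 2007 The zero angular momentum, three-body problem: all but one
solution has syzygies {\it Ergodic Theory Dynam. Systems} {\bf 27} 1933--1946

\bibitem{mont3}
Montgomery R 2019 Oscillating about coplanarity in the 4 body problem
{\it Invent. Math.} {\bf 218} 113--144

\bibitem{tsyg}
Tsygvintsev A 2024 Velocity syzygies and bounding syzygy moments in the planar
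three-body problem {\it Preprint} arXiv:2407.09800

\bibitem{link}
Link M, Osburg L, Scholz M and Quaschner M 2026 Dropping three bodies: moment of
inertia and side ordering {\it Preprint} arXiv:2611.41774

\bibitem{dps}
Diacu F, P\'erez-Chavela E and Santoprete M 2008 The $n$-body problem in spaces
of constant curvature {\it Preprint} arXiv:0807.1747

\bibitem{bbjp}
Barrera-Anzaldo C, Bengochea A, Jackman C and P\'erez-Chavela E 2026 Collinear
motions in constant curvature spaces, and coplanar motions in $\mathbb{R}^4$
{\it Preprint} arXiv:2610.30567

\bibitem{diacu}
Diacu F 2012 The non-existence of centre-of-mass and linear-momentum integrals in
the curved $N$-body problem {\it Preprint} arXiv:1202.4739

\bibitem{smith}
Smith H L 1995 {\it Monotone Dynamical Systems}
(Providence, RI: American Mathematical Society) chapter 3

\bibitem{ville}
Ville J 1938 Sur la th\'eorie g\'en\'erale des jeux o\`u intervient l'habilet\'e
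des joueurs, in Borel \'E {\it Trait\'e du calcul des probabilit\'es et de ses
applications} vol IV, fasc 2 (Paris: Gauthier-Villars) 105--113

\bibitem{mmv}
Moeckel R, Montgomery R and Venturelli A 2012 From brake to syzygy
{\it Arch. Ration. Mech. Anal.} {\bf 204} 1009--1060

\end{thebibliography}

\end{document}
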